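\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{crit}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\J}{\mathfrak{J}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Relevant Exceptional Divisors in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exceptional divisor survives on the log canonical model of a hypersurface if and only if it contributes a jumping number for $m$-canonical forms, where $m$ depends only on the dimension. On a normal threefold that is smooth away from the hypersurface, some $m\le 13$ works, and $13$ is optimal.
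\end{abstract}

\maketitle

\section*{Introduction}

The jumping numbers of a divisor $D$ on a smooth complex variety $X$ record the values of $\lambda$ at which the multiplier ideal $\J(X,\lambda D)$ changes \cite{ELSV}. They are computed on a log resolution, but many of its exceptional divisors play no part in the answer. Smith and Thompson \cite{ST} identified the ones that matter when $X$ is a surface. An exceptional curve on the minimal resolution contributes a jumping number exactly when it meets the rest of the total transform in at least three points, that is, exactly when it survives on the log canonical model. They conjectured that this last description is valid in every dimension.

Tucker \cite{Tuc} developed the theory for surfaces with rational singularities. In higher dimension, Smith and Tucker proved that a contributing divisor always survives (see the appendix to \cite{BV}). Baumers and Veys \cite{BV} proved the converse for certain special divisors, such as projective spaces, but showed by example that it is false in general. So only one implication of the Smith--Thompson theorem extends as it stands. What should take the place of the other?

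In this paper we recover an equivalence in every dimension. If $f$ is a local equation of $D$, the multiplier ideal describes the canonical forms $\eta$ for which $|\eta|^2|f|^{-2\lambda}$ is locally integrable. One can equally well ask for which $m$-canonical forms $|\eta|^{2/m}|f|^{-2\lambda}$ is locally integrable. This leads to the notion of contributing a jumping number \emph{at level $m$} (Definition~\ref{contribute}). Level one is the notion of \cite{ST}. We allow $X$ to be singular along $D$. Our main result, Theorem~\ref{main}, says that \emph{a divisor survives on the log canonical model if and only if it contributes at level $m$, where $m$ is any integer beyond a bound depending only on the dimension}.

We also find the least level that can be guaranteed in low dimension. It is $3$ on normal surfaces and $13$ on normal threefolds, and the extreme cases occur on the quotient singularities $\frac13(1,1)$ and $\frac1{13}(3,4,5)$. In general the bound must be very large: for an isolated hypersurface singularity in $\A^n$, the first level at which a surviving divisor contributes can be $3,15,603,\dots$ for $n=3,4,5,\dots$, a doubly exponential sequence. For \emph{smooth} threefolds we show only that the best bound lies between $3$ and $12$.

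Several of our tools come from earlier work. Pluricanonical forms of class $L^{2/m}$ were studied by Sakai \cite{Sak} and Watanabe \cite{Wat}. Comparing the order of such a form with the order of a function is the idea behind the weight functions of Kontsevich--Soibelman and Musta\c{t}\u{a}--Nicaise \cite{MN}, which Nicaise and Xu \cite{NX} related to minimal models of projective degenerations. Our problem is to make the minimum of the weight occur at one prescribed divisor and nowhere else, with control on the degree. As in \cite{ST}, we restrict to the divisor and lift sections by a vanishing theorem. We do so on a cyclic cover of the log canonical model. Budur, Shi and Zuo \cite{BSZ} recently used such covers in a paper which also shows that surviving divisors give roots of the Bernstein--Sato polynomial. The general bound rests on a theorem of Hacon, McKernan and Xu \cite{HMX}, while the bounds $3$ and $13$ do not.

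\section{Preliminaries}

Throughout, $X$ is a normal complex variety of dimension $n\ge2$, and $D$ is an effective Cartier divisor, possibly reducible and non-reduced, such that $X\setminus D$ is smooth. Our questions are local, so we take $X$ affine and $D=\dv(f)$. A log resolution $\pi:Y\to X$ is assumed projective and an isomorphism over $X\setminus D$. We put $\Delta=(\pi^*D)_{red}$. We use the terminology of \cite{KM}, and write $A_{W,\Gamma}(F)$ for the log discrepancy of a prime divisor $F$ over a pair $(W,\Gamma)$. Divisors on $W$ count as divisors over $W$.

For a rational $m$-canonical form $\eta$ and a prime divisor $F$ over $X$, set
\[
a_F=\ord_F(f),\qquad \ell_F(\eta)=\ord_F(\eta)+m,
\]
where the order is computed on any model containing $F$. We use the notation $\ell_F$ on other varieties as well. We will need the following standard facts. If $K_W+\Gamma$ is $\Q$-Cartier, then so is $\dv(\eta)+m\Gamma$, and
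\begin{equation}\label{disc}
\ell_F(\eta)=mA_{W,\Gamma}(F)+\ord_F\bigl(\dv(\eta)+m\Gamma\bigr).
\end{equation}
If $\rho$ is a finite cover and $F'$ lies above $F$ with ramification index $e$, then
\begin{equation}\label{ram}
\ell_{F'}(\rho^*\eta)=e\,\ell_F(\eta).
\end{equation}

\begin{lemma}[{\cite[Corollary 2.31]{KM}}]\label{snc}
Let $\Theta$ be a $\Q$-divisor on a smooth variety $W$ whose positive part has simple normal crossing support. Suppose all its coefficients are less than $1$, except possibly for one prime divisor $E$ with coefficient $1$. Then $A_{W,\Theta}(F)>0$ for every $F\neq E$ over $W$.
\end{lemma}

The \emph{log canonical model} of $(X,D)$ is
\[
\mu: X_{lc}=\operatorname{Proj}\bigoplus_{m\ge0}H^0\bigl(Y,m(K_Y+\Delta)\bigr)\longrightarrow X,
\qquad \Delta_{lc}=(\mu^*D)_{red}.
\]
Since $\pi^*D$ is principal, this is the log canonical model over $X$ of the klt pair $(Y,\Delta-\epsilon\pi^*D)$, for every small rational $\epsilon>0$. It therefore exists by \cite[Theorem 1.2]{BCHM}. It is independent of $Y$, and $\mu$ is an isomorphism over $X\setminus D$. The pair $(X_{lc},\Delta_{lc})$ is log canonical (lc), and $K_{X_{lc}}+\Delta_{lc}$ is $\mu$-ample. A prime divisor over $X$ \emph{survives} if it is a component of $\Delta_{lc}$.

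\section{Contribution at Level $m$}

For $m\geq1$ and $\lambda\in\Q$, put
\[
\J_m(X,\lambda D)=\pi_*\O_Y\bigl(mK_Y+(m-1)\Delta-\lfloor m\lambda\pi^*D\rfloor\bigr).
\]
Its sections are the $m$-canonical forms $\eta$, regular on $X\setminus D$, with $\ell_F(\eta)>m\lambda a_F$ for each component $F$ of $\Delta$. This is the integrability condition of the introduction. For $X$ smooth and $\lambda\ge0$ we have $\J_1(X,\lambda D)=\J(X,\lambda D)\otimes\omega_X$.

\begin{definition}\label{contribute}
A component $E$ of $\Delta$ \emph{contributes the jumping number $\lambda$ at level $m$} if $m\lambda a_E\in\Z$ and
\[
\J_m(X,\lambda D)\subsetneq\pi_*\O_Y\bigl(mK_Y+(m-1)\Delta-\lfloor m\lambda\pi^*D\rfloor+E\bigr).
\]
It \emph{contributes at level $m$} if this holds for some $\lambda$.
\end{definition}

Suppose $\eta$ is a section of the larger sheaf but not of the smaller. Applying Lemma~\ref{snc} and \eqref{disc} to $\Theta=\lambda\pi^*D-\frac1m\dv(\eta)$ gives
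\begin{equation}\label{witness}
\ell_E(\eta)=m\lambda a_E,\qquad \ell_F(\eta)>m\lambda a_F\quad\text{for every }F\ne E\text{ over }X.
\end{equation}
We call a form that is regular on $X\setminus D$ and satisfies \eqref{witness} a \emph{witness}. Thus $E$ contributes $\lambda$ at level $m$ exactly when a witness exists, and the notion does not depend on $Y$. Replacing $\eta$ by $f\eta$ replaces $\lambda$ by $\lambda+1/m$, so one may always take $\lambda>0$. For $X$ smooth and $m=1$ we recover \cite[Definition 2.1]{ST}.

\section{Relevant Divisors in Arbitrary Dimension}

The next three sections prove the following theorem. Let $s_1=2$, $s_2=3$, $s_3=7$, $s_4=43,\dots$ be Sylvester's sequence, defined by $s_{i+1}=s_1\cdots s_i+1$.

\begin{theorem}\label{main}
For each $c\ge2$ there is an integer $m(c)$ with the following property. Let $D$ be an effective Cartier divisor on a normal complex variety $X$, with $X\setminus D$ smooth. Let $E$ be a prime divisor over $X$ whose center lies in $D$ and has codimension $c$ in $X$. Then the following are equivalent:
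\begin{enumerate}
\item $E$ survives on the log canonical model;
\item $E$ contributes at some level;
\item $E$ contributes at every level $m\ge m(c)$.
\end{enumerate}
One can take $m(2)=3$. When $c=3$, these conditions are also equivalent to:
\begin{enumerate}
\item[(4)] $E$ contributes at some level $m\le13$.
\end{enumerate}
The numbers $3$ and $13$ cannot be lowered. For $c\geq3$ one must have $m(c)\ge(s_c+2)/3$, even if one considers only isolated hypersurface singularities in $\A^c$.
\end{theorem}

Clearly (3) and (4) each imply (2). That (2) implies (1) is the theorem of Smith and Tucker at level one, and it is no harder in general. Suppose that $E$ has a witness $\eta$ but does not survive. Then the strict inequality in \eqref{witness} holds for all components of $\Delta_{lc}$. So on $X_{lc}$ we have
\[
\dv(\eta)+m\Delta_{lc}\ \ge\ m(\lambda+\epsilon)\mu^*D
\]
for some $\epsilon>0$. Since $(X_{lc},\Delta_{lc})$ is lc, \eqref{disc} gives $\ell_E(\eta)\ge m(\lambda+\epsilon)a_E$, a contradiction.

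For the converse, we translate contribution into a non-vanishing statement in dimension $c-1$.

\begin{definition}
Let $(W,B)$ be an lc pair with $B$ reduced. A \emph{cusp form of degree $m$} is a rational $m$-canonical form $s$ on $W$ such that $\dv(s)+mB\ge0$ and $\ell_F(s)>0$ for every $F$ over $W$. For $W$ projective, $q_m(W,B)$ denotes the dimension of the space of these forms.
\end{definition}

\begin{lemma}\label{cusp}
Let $g:W'\to W$ be a resolution, write $P'=K_{W'}+\Gamma=g^*(K_W+B)$, and assume that $\Gamma$ has simple normal crossing support. Then the space of cusp forms of degree $m$ is
\[
H^0\bigl(W',K_{W'}+\lceil(m-1)P'\rceil\bigr).
\]
\end{lemma}

\begin{proof}
Write $A=A_{W,B}$. A form $s$ lies in the displayed space if and only if
\begin{equation}\label{cuspineq}
\ell_F(s)>(m-1)A(F)\quad\text{for every prime divisor }F\text{ on }W'.
\end{equation}
A cusp form has $\ell_F(s)>0$, and also $\ell_F(s)\ge mA(F)$ by \eqref{disc}. So it satisfies \eqref{cuspineq}. Conversely, \eqref{cuspineq} shows that $\ord_F(s)\ge0$ when $A(F)=1$, and that $\ell_F(s)>0$ for all $F$ on $W'$. Hence $\dv(s)+mB\ge0$ on $W$, and Lemma~\ref{snc} applies to $-\frac1m\dv(s)$ on $W'$.
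\end{proof}

Assume from now on that $E$ survives. Let $N$ be a common multiple of the coefficients of $\mu^*D$, and let $\rho:Z\to X_{lc}$ be the normalization of $X_{lc}$ in $\C(X)[t]/(t^N-f)$. This is a cyclic cover, possibly disconnected, which is \'etale over $X\setminus D$. Its ramification index over a component $F$ of $\Delta_{lc}$ is $N/a_F$. Therefore $Z_0=\dv(t)$ is reduced, and
\[
K_Z+Z_0=\rho^*(K_{X_{lc}}+\Delta_{lc}).
\]
So $K_Z+Z_0$ is ample over $X$, and $(Z,Z_0)$ is lc \cite[Proposition 5.20]{KM}. Since $Z_0$ is Cartier with smooth complement, $Z$ is klt. In particular, $Z$ and $Z_0$ are Cohen--Macaulay.

Choose a component $T$ of $Z_0$ above $E$, with normalization $T^\nu$. Adjunction gives an lc pair $(T^\nu,B_T)$ with $K_{T^\nu}+B_T=(K_Z+Z_0)|_{T^\nu}$. The divisor $B_T$ is reduced. Indeed, by the classification of lc surface germs \cite[Section 3.3]{Kol13}, its coefficient at a prime divisor is $1$ unless $(Z,Z_0)$ is plt there. In the plt case the coefficient is $1-1/r$, where $r$ is the local Cartier index of $Z_0$, and here $r=1$.

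Let $C\subset X$ be the center of $E$. Let $S$ be a connected component of a very general fiber of $T^\nu\to C$, and put $B=B_T|_S$. Then $(S,B)$ is a projective lc pair of dimension $c-1$, with $B$ reduced and $K_S+B$ ample.

\begin{crit}\label{crit}
A surviving divisor $E$ contributes at level $m$ if and only if $q_m(S,B)>0$.
\end{crit}

\begin{proof}
Let $h:Z'\to Z$ be a log resolution of $(Z,Z_0)$ that is an isomorphism outside $Z_0$. Write $P'=K_{Z'}+\Gamma=h^*(K_Z+Z_0)$, and let $T'$ be the proper transform of $T$. Put
\[
L=K_{Z'}+\lceil(m-1)P'\rceil,\qquad L_T=(L+T')|_{T'}=K_{T'}+\lceil(m-1)P'|_{T'}\rceil.
\]
The direct image of $\O_{T'}(L_T)$ on the affine variety $C$ is torsion free. So $L_T$ has a non-zero section if and only if its restriction to a component of a very general fiber has one. By Lemma~\ref{cusp}, this means that $q_m(S,B)>0$.

Suppose that $L_T$ has a non-zero section. The map $Z'\to X$ is projective and generically finite, and $P'$ is nef over $X$. The relative Kawamata--Viehweg theorem gives $H^1(Z',L)=0$, so the section lifts to some $\sigma\in H^0(Z',L+T')$. This is an $m$-canonical form, regular on $Z\setminus Z_0$, with $\ell_T(\sigma)=0$. It has $\ell_{F'}(\sigma)>0$ for all other prime divisors $F'$ on $Z'$, and hence for all $F'\ne T$ over $Z$ by Lemma~\ref{snc}.

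Decompose $\sigma$ into eigenvectors for the covering group. Each is a linear combination of translates of $\sigma$. So each has $\ell_{F'}\ge0$ for all $F'$, with strict inequality unless $F'$ lies above $E$. At least one has $\ell_T=0$, and we replace $\sigma$ by that one. For some integer $j$ the form $t^j\sigma$ is invariant, so $t^j\sigma=\rho^*\eta$ with $\eta$ regular on $X\setminus D$. If $F'$ lies above $F$ with ramification index $e$, then \eqref{ram} gives
\begin{equation}\label{descent}
\ell_{F'}(\sigma)=e\Bigl(\ell_F(\eta)-\frac jN\,a_F\Bigr).
\end{equation}
Thus $\eta$ is a witness for $\lambda=j/mN$.

Conversely, let $\eta$ be a witness for $\lambda$. Then $j=m\lambda N$ is an integer, since $a_E$ divides $N$. Put $\sigma=t^{-j}\rho^*\eta$. By \eqref{descent}, the divisor $M=h^*(\dv(\sigma)+mZ_0)$ is effective and does not contain $T'$. The residue $s$ of $\sigma$ on $T'$ is therefore non-zero, and
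\[
\ell_G(s)=mA_{T^\nu,B_T}(G)+\ord_G(M|_{T'})
\]
for each prime divisor $G$ on $T'$. So $s$ satisfies \eqref{cuspineq}, unless some $G$ of log discrepancy zero is not contained in the support of $M$. Such a $G$ would lie on two components of $\Gamma$ of coefficient one. Blowing it up would give a divisor $F'$, exceptional over $Z$, with $\ell_{F'}(\sigma)=0$. This contradicts \eqref{witness} and \eqref{descent}. Hence $s$ is a section of $L_T$.
\end{proof}

The implication from (1) to (3), with $m(2)=3$, is now a consequence of the next lemma.

\begin{lemma}\label{bound}
Let $(S,B)$ be a projective lc pair of dimension $d$, with $B$ reduced and $K_S+B$ ample. Then $q_m(S,B)>0$ for all $m$ beyond a bound depending only on $d$. For $d=1$ this holds for all $m\ge3$.
\end{lemma}

\begin{proof}
On a curve, the cusp forms are the sections of $mK_S+(m-1)B$. Non-zero ones exist if the genus is positive. On $\P^1$ we have $\deg B\ge3$, so this divisor has degree at least $m-3$.

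In general we use \cite[Theorem 1.3]{HMX}: there is an $r$, depending only on $d$, such that $|r(K_S+B)|$ defines a birational map for every projective lc pair of dimension $d$ with $B$ reduced and $K_S+B$ big. Choose a resolution $S'$ as in Lemma~\ref{cusp} on which $rP'\sim H+R$, where $H$ is big and base point free and $R$ is an effective $\Q$-divisor. Let $k=m-1>dr$. For $j\ge0$, the divisor
\[
K_{S'}+\lceil(k-dr)P'\rceil+jH
\]
has no higher cohomology, by Kawamata--Viehweg vanishing. Its Euler characteristic is a polynomial in $j$ of degree exactly $d$. So it has a non-zero section for some $0\le j\le d$, and hence for $j=d$. Finally,
\[
\lceil(k-dr)P'\rceil+dH\ \le\ \lceil(k-dr)P'+dH+dR\rceil\ \sim\ \lceil kP'\rceil,
\]
and Lemma~\ref{cusp} gives $q_m>0$.
\end{proof}

Definition~\ref{contribute} makes sense for a non-zero ideal $\mathfrak a$ in place of $D$: write $\mathfrak a\O_Y=\O_Y(-G)$, and replace $\pi^*D$ by $G$ and $\Delta$ by $G_{red}$. The bounds of Theorem~\ref{main} carry over.

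\begin{corollary}
Suppose that $X$ is smooth outside $V(\mathfrak a)$, and that a divisor $E$ with center of codimension $c\geq 2$ contributes to $\mathfrak a$ at some level. Then it does so at every level $m\ge m(c)$, and at some level $m\le13$ if $c=3$.
\end{corollary}

\begin{proof}
Say $E$ contributes $\lambda>0$, and fix an integer $k>\lambda$. Let $f$ be a product of $k$ general linear combinations of generators of $\mathfrak a$, and let $D=\dv(f)$. By Bertini's theorem, $\pi$ is a log resolution of $D$, and $\pi^*D=kG+H$ with $H$ reduced and sharing no component with $G$. Since $\lambda/k<1$, the same form shows that $E$ contributes $\lambda/k$ to $D$. So Theorem~\ref{main} applies. Any witness for $D$ becomes regular along $H$ after multiplication by a power of $f$, and then shows that $E$ contributes to $\mathfrak a$ at the same level.
\end{proof}

\section{Relevant Divisors on Threefolds}

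Now let $c=3$, so that $S$ is a surface. By Criterion~\ref{crit}, we must show that $q_m=q_m(S,B)$ is positive for some $m\le13$. We need two further properties of $(S,B)$.

\begin{lemma}\label{props}
The divisor $B$ is non-zero. Every klt singular point of $S\setminus B$ is either Du Val or a cyclic quotient singularity $\frac1r(1,b)$ with $r\mid(1+b)^2$.
\end{lemma}

\begin{proof}
Choose a morphism $X\to\A^{n-3}$ that is generically finite on $C$, and pass to the fibers of $X$ and $Z$ over a very general point. By generic smoothness on $Z'$, the properties of $(Z,Z_0)$ listed above are preserved. So we may assume that $n=3$ and $S=T^\nu$.

Let $Z\to\bar X\to X$ be the Stein factorization. The surface $T$ maps to a point of $\bar X$, and this point lies on a two-dimensional component of $\{t=0\}$. The fibers of $Z\to\bar X$ are connected, so the connected component of $Z_0$ containing $T$ is larger than $T$. Being Cohen--Macaulay, it is connected in codimension one by Hartshorne's connectedness theorem. Thus $T$ meets another component along a curve, and $B\ne0$.

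Let $x\in S\setminus B$ be a klt point, with image $z\in Z$. On an \'etale neighborhood of $z$, apply inversion of adjunction \cite[Theorem 4.9]{Kol13} to the branch of $T$ determined by $x$. It shows that $(Z,Z_0)$ is plt at $z$. So $Z_0$ is normal at $z$, and $t:Z\to\A^1$ is a $\Q$-Gorenstein smoothing of the quotient singularity $(S,x)$. By \cite[Proposition 3.10]{KSB}, a quotient singularity with such a smoothing is Du Val or has the form $\frac1{uv^2}(1,uvw-1)$.
\end{proof}

Let $\Sigma\supseteq B$ be the non-klt locus of $(S,B)$. Its irreducible components are the components of $B$ and finitely many isolated points. Fix a log resolution $g:S'\to S$ and put $P'=g^*(K_S+B)$. Kawamata--Viehweg vanishing gives
\begin{equation}\label{kv}
H^i\bigl(S',K_{S'}+\lceil(k-1)P'\rceil\bigr)=0\qquad(i>0,\ k\ge2).
\end{equation}

\begin{lemma}\label{reducible}
If $\Sigma$ is reducible, then $q_m>0$ for some $m\le12$.
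\end{lemma}

\begin{proof}
For each component $\Sigma_1$ of $\Sigma$ we will find $k\le6$ and a non-zero $k$-canonical form $s$ such that $\dv(s)+kB\ge0$, and such that $\ell_F(s)>0$ unless the center of $F$ equals $\Sigma_1$. By \eqref{disc}, $\ell_F(s)\ge0$ for all $F$. So the product of the forms attached to two different components is a non-zero cusp form of degree at most $12$.

Suppose $\Sigma_1$ is a curve, with proper transform $G\subset S'$. By adjunction,
\[
P'|_G=K_G+\sum(1-1/r_i)p_i,\qquad r_i\in\{2,3,\dots,\infty\},
\]
and this divisor has positive degree. We claim that
\[
K_G+\lceil(k-1)P'|_G\rceil=kK_G+\sum\lceil(k-1)(1-1/r_i)\rceil p_i
\]
has a non-zero section for some $2\le k\le6$. If $G$ has positive genus, or if there are at least four points $p_i$, take $k=2$. Otherwise $G=\P^1$ and there are exactly three points, say with $r_1\le r_2\le r_3$. Take $k=3$ if $r_1\ge3$, and $k=4$ if $r_1=2$ and $r_2\ge4$. In the remaining case $r_1=2$, $r_2=3$ and $r_3\ge7$, and we take $k=6$. In each of these three cases the divisor has degree zero, which proves the claim. By \eqref{kv}, the section lifts to a section $s$ of $K_{S'}+G+\lceil(k-1)P'\rceil$. This form satisfies \eqref{cuspineq} except along $G$, where $\ell_G(s)=0$. By Lemma~\ref{snc} it has the required properties.

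Suppose $\Sigma_1=\{x\}$ is an isolated point. An lc surface singularity that is not klt has index $1$, $2$, $3$, $4$ or $6$, by the classification \cite[Section 3.3]{Kol13}. Choose $2\le k\le6$ with $kK_S$ Cartier at $x$. Consider the sheaf of cusp forms
\[
\mathcal C=g_*\O_{S'}\bigl(K_{S'}+\lceil(k-1)P'\rceil\bigr)\subset\O_S\bigl(k(K_S+B)\bigr).
\]
The quotient is supported on $\Sigma$. It is non-zero at $x$, because a local generator of $kK_S$ has $\ell_F=0$ for some $F$ centered at $x$. So the quotient has a non-zero section supported at $x$. By \eqref{kv} and the Leray spectral sequence, $H^1(S,\mathcal C)=0$. Any lift $s$ of this section has the required properties.
\end{proof}

We are left with the case where $\Sigma=B$ is an irreducible curve. Replace $(S,B)$ by a crepant dlt modification that is an isomorphism outside $B$. By Lemma~\ref{cusp}, the numbers $q_m$ do not change. Now $S$ has quotient singularities, $P=K_S+B$ is nef and big, and $B$ is a connected nodal curve whose nodes are smooth points of $S$. The singular points $x_i$ of $S$ lying on $B$ have the form
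\[
\bigl(\C^2,\{y=0\}\bigr)\big/\tfrac1{r_i}(1,b_i),
\]
and the other singular points are described by Lemma~\ref{props}. Keep the notation $S'$ and $P'$ for a log resolution of the new pair. Since $q_1=p_g(S')$, we may assume that $p_g(S')=0$.

The irregular case is handled by an argument familiar from work of Chen and Hacon \cite{CH}.

\begin{lemma}
If $H^1(S',\O_{S'})\ne0$, then $q_3>0$.
\end{lemma}

\begin{proof}
Since $p_g=0$, the image of the Albanese map $\alpha$ of $S'$ is a curve. The exceptional curves of $S'\to S$ are rational, so they miss a general fiber $G$. Thus $P'|_G=K_G+B|_G$ with $B|_G$ reduced, and this has positive degree because $P'$ is big. By the case $d=1$ of Lemma~\ref{bound}, the sheaf $\mathcal F=\alpha_*\O_{S'}(K_{S'}+\lceil2P'\rceil)$ is non-zero. By Kawamata--Viehweg vanishing the higher direct images are zero, and $\mathcal F\otimes\xi$ has no higher cohomology for any $\xi\in\operatorname{Pic}^0$. So $h^0(\mathcal F\otimes\xi)=q_3$ for all $\xi$. If $q_3=0$, the Fourier--Mukai transform of $\mathcal F$ vanishes. This is impossible, because the transform is an equivalence of derived categories \cite{Muk}.
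\end{proof}

We may therefore assume that $\chi(\O_S)=1$. Put $\chi_k=\chi(\O_S(K_S+kP))$, so that $\chi_0=1$. All lc centers lie in $B$, so the cusp forms of degree $k+1$ are the sections of $K_S+kP$. Kawamata--Viehweg vanishing on the klt surface $S$ gives
\begin{equation}\label{chiq}
q_{k+1}=\chi_k\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{rr}
Let $e_i=b_i'/r_i$, where $0<b_i'<r_i$ and $b_ib_i'\equiv1 \pmod{r_i}$. Then, with braces denoting fractional parts,
\[
\chi_k-\chi_{k-1}=kP^2+\chi(\O_B)-\sum_i\{ke_i\}.
\]
\end{lemma}

\begin{proof}
For a Weil divisor $L$, the Riemann--Roch formula for quotient singularities \cite[Section 8]{Reid} reads
\[
\chi(\O_S(L))=\chi(\O_S)+\tfrac12L\cdot(L-K_S)+\sum_p\delta_p(L).
\]
The local term $\delta_p(L)$ is zero where $L$ is Cartier. At a point $\frac1r(1,b)$ with orbifold coordinates $x,y$, where $L\sim-u\{x=0\}-v\{y=0\}$, it equals $\delta(u+bv)$. Here
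\[
\delta(w)=\frac1r\sum_{\zeta}\frac{\zeta^w-1}{(1-\zeta)(1-\zeta^b)},
\]
and $\zeta$ runs over the $r$-th roots of unity other than $1$. The divisor $K_S$ corresponds to $w=1+b$.

At a cyclic point outside $B$ with $r\mid(1+b)^2$, the divisor $K_S+kP$ is locally a multiple of $K_S$. For every $j$ we have
\[
\delta\bigl(j(1+b)\bigr)-\delta\bigl((j+1)(1+b)\bigr)
=\frac1r\sum_\zeta\zeta^{j(1+b)}\Bigl(\frac1{1-\zeta}-\frac1{1-\zeta^{-b}}\Bigr).
\]
The substitution $\zeta\mapsto\zeta^{-b}$ fixes $\zeta^{1+b}$, so this sum is zero. As $\delta(0)=0$, these points contribute nothing. Neither do the Du Val points outside $B$.

At $x_i$ we have $P\sim-\{x=0\}$, so $K_S+kP$ corresponds to $w=1+b_i+k$. Replacing $\zeta$ by $\zeta^{-1}$, we find
\[
\delta(1+b_i+k)-\delta(b_i+k)=\frac1{r_i}\sum_\zeta\frac{\zeta^{-k}}{1-\zeta^{b_i}}
=\frac12\Bigl(1-\frac1{r_i}\Bigr)-\{ke_i\}.
\]
The last step uses the identity $\sum_\zeta\zeta^{-u}/(1-\zeta)=(r-1)/2-u$, valid for $0\le u<r$.

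Finally, the term $\frac12L\cdot(L-K_S)$ contributes $kP^2-\frac12P\cdot B$ to $\chi_k-\chi_{k-1}$. Adjunction gives $P\cdot B=-2\chi(\O_B)+\sum(1-1/r_i)$, and the formula follows.
\end{proof}

Suppose now that $q_m=0$ for all $m\le13$. By \eqref{chiq}, $\chi_k=0$ for $1\le k\le12$. Since $B$ is connected, $\chi(\O_B)=1-p$ for an integer $p\ge0$. Lemma~\ref{rr} for $k=1$ gives $P^2-\sum e_i=p-2$. For $2\le k\le12$ it then gives
\[
\sum_i\lfloor ke_i\rfloor+p(k-1)=2k-1.
\]
In this range $k-1=\lfloor 12k/13\rfloor$. So after appending $p$ copies of $12/13$ to the list of the $e_i$, we obtain a contradiction with the following lemma. Its proof is in the spirit of the calculations with baskets of singularities on threefolds (compare \cite{Reid}).

\begin{lemma}
There is no finite list of numbers $e_i\in[0,1)$ for which the function $\varphi(k)=\sum\lfloor ke_i\rfloor$ equals $2k-1$ for all integers $2\le k\le12$.
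\end{lemma}

\begin{proof}
Suppose there is, and order the list so that $e_1\ge e_2\ge\cdots$. Since $\varphi(2)=3$, exactly three terms are at least $\frac12$. Let $u$ terms be at least $\frac23$, and let $v$ terms lie in $[\frac13,\frac12)$. Then $\varphi(3)=5$ gives $u+v=2$, so
\[
11=\varphi(6)\ge9+u+2v=11+v.
\]
Hence $v=0$, $u=2$, and equality holds. This means that
\[
e_1,e_2\in[\tfrac23,\tfrac56),\qquad e_3\in[\tfrac12,\tfrac23),\qquad e_i<\tfrac16\quad(i>3).
\]
Next, $\varphi(4)=7$ gives $e_2<\frac34\le e_1$. If $e_3\ge\frac35$, then $\varphi(12)\ge9+8+7=24$, which is too large. So $e_3<\frac35$, and $\varphi(5)=9$ gives $e_1\ge\frac45$.

The first three terms now contribute at least $8+6+5=19$ to $\varphi(10)$. This forces $e_2<\frac7{10}$, and $e_i<\frac1{10}$ for $i>3$. They contribute at least $7+6+4=17$ to $\varphi(9)$, which forces $e_3<\frac59$. But then $\varphi(7)\le5+4+3=12$, whereas it should be $13$.
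\end{proof}

This proves that (1) implies (4) in Theorem~\ref{main}.

\section{Divisors That Contribute Only at High Levels}

It remains to establish the lower bounds. All our examples arise as follows. Let $p_1,\dots,p_n\in\Z_{\ge0}^n$ be linearly independent. Suppose that $\langle w,p_i\rangle=d$ for all $i$, where $w\in\Z_{>0}^n$ is primitive. Let $f$ be either $x^{p_1}+\dots+x^{p_n}$, or this polynomial plus one monomial of $w$-degree greater than $d$, and assume that $f$ is reduced. Let $E$ be the toric divisor over $\A^n$ with weights $w$, and write $dx=dx_1\wedge\dots\wedge dx_n$.

Call $\beta\in\Z_{\ge0}^n$ \emph{$m$-admissible} if
\[
(1,\dots,1)+\frac\beta m=\sum_{i=1}^nt_ip_i\qquad\text{with all }t_i>0\text{ and }\sum t_i<1.
\]

\begin{lemma}\label{toric}
If $\beta$ is $m$-admissible, then $x^\beta(dx)^m$ is a witness for $E$ with $\lambda=\sum t_i$. Conversely, any witness of degree $m$ for $E$, multiplied by a suitable power of $f$, has the form $g\,(dx)^m$, where $g$ is a polynomial containing a monomial with $m$-admissible exponent.
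\end{lemma}

\begin{proof}
For $F$ over $\A^n$, let $A_0(F)\ge0$ be its log discrepancy with respect to the sum of the coordinate hyperplanes. Let $\nu_F$ be the least order along $F$ of a monomial of $f$. The exponents of $f$ are affinely independent, so every partial sum of its monomials defines a smooth or empty hypersurface in the torus. Hence, on a toric log resolution of the ideal generated by these monomials, the non-toric part of $\dv(f)$ has normal crossings with the toric boundary. It follows that $a_F\le\nu_F+A_0(F)$. For $\eta=x^\beta(dx)^m$ we obtain
\begin{align*}
\tfrac1m\ell_F(\eta)-\lambda a_F&=A_0(F)+\sum t_i\ord_F(x^{p_i})-\lambda a_F\\
&\ge(1-\lambda)A_0(F)+\sum t_i\bigl(\ord_F(x^{p_i})-\nu_F\bigr)\ \ge\ 0.
\end{align*}
The left side vanishes for $F=E$. Whenever it vanishes, $F$ is toric and the orders $\ord_F(x^{p_i})$ are all equal, so $F=E$. This proves the first statement.

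For the converse, multiply the witness by a power of $f$ so that $g$ is a polynomial not divisible by $f$. Then $g$ has order zero along some component of $D$, and \eqref{witness} for that component gives $\lambda<1$. Let $x^\beta$ be a monomial of $g$ of least $w$-degree, and write $(1,\dots,1)+\beta/m=\sum t_ip_i$. The equality in \eqref{witness} says that $\sum t_i=\lambda$. Fix $i$ and a small rational $\epsilon>0$. Define positive weights $w'$ by $\langle w',p_i\rangle=1+\epsilon$ and $\langle w',p_j\rangle=1$ for $j\neq i$. Then $f$ has $w'$-order $1$, and \eqref{witness} for the corresponding toric divisor gives $\lambda+\epsilon t_i>\lambda$. So $t_i>0$.
\end{proof}

\begin{example}\label{thirteen}
Take $f=x^3y+y^2z+z^2x$, with $w=(3,4,5)$ and $d=13$. The group of thirteenth roots of unity acts on $\A^3$ with weights $w$. It acts freely away from the origin and fixes $f$. So $f$ defines a Cartier divisor with smooth complement on the quotient $X=\frac1{13}(3,4,5)$. By \eqref{ram}, the witnesses for the image $\bar E$ of $E$ are exactly the invariant witnesses for $E$.

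Suppose $\bar E$ contributes at level $m$. By Lemma~\ref{toric} there is an $m$-admissible $\beta$ with $x^\beta(dx)^m$ invariant. Then $12m+\langle w,\beta\rangle$ is divisible by $13$, and it equals $13m\sum t_i<13m$. So $12m\le13m-13$, that is, $m\ge13$. On the other hand,
\[
(1,1,1)=\tfrac3{13}(3,1,0)+\tfrac5{13}(0,2,1)+\tfrac4{13}(1,0,2),
\]
so $(dx)^{13}$ is an invariant witness. Thus $\bar E$ survives, and the first level at which it contributes is $13$. The underlying pair, $\P(3,4,5)$ with a curve of degree $13$, is known from work of Blache and Koll\'ar for its small volume $1/60$; see \cite{AL}.

The same argument applies to $f=x^3+y^3$ on the surface $\frac13(1,1)$. It gives a surviving divisor that first contributes at level $3$.
\end{example}

\begin{example}\label{sylvester}
For $n\ge3$, consider the hypersurface in $\A^n$ defined by
\[
f=x_1^2x_n^2+x_2^{s_2}+\dots+x_{n-1}^{s_{n-1}}+x_n^3+x_1^7.
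\]
This is a variant of the examples with log canonical threshold close to $1$ in \cite[Section 8]{Kol97}. The origin is an isolated singularity, since it is one for the plane curve $x_1^2x_n^2+x_n^3+x_1^7=0$. Take $w$ proportional to $(\frac16,\frac1{s_2},\dots,\frac1{s_{n-1}},\frac13)$, so that $x_1^7$ is the extra monomial. The equations defining the $t_i$ are
\[
1+\frac{\beta_i}m=s_it_i\quad(i<n),\qquad 1+\frac{\beta_n}m=2t_1+3t_n.
\]
If $\beta$ is admissible, then $t_i\ge1/s_i$ for $i<n$. Moreover $3t_n=(\beta_n-\beta_1)/m$ is positive, so $t_n\ge1/(3m)$. All these lower bounds are attained by $\beta=(0,\dots,0,1)$. Since $\sum_{i<n}1/s_i=1-1/(s_n-1)$, an admissible $\beta$ exists if and only if $3m>s_n-1$. As $3$ divides $s_n-1$, we conclude that $E$ contributes at level $m$ if and only if
\[
m\ge(s_n+2)/3.
\]
In particular, $E$ survives. Note that $s_n>2^{2^{n-2}}$.
\end{example}

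These examples complete the proof of Theorem~\ref{main}.

\section{A question about smooth threefolds}

On surfaces, smoothness of $X$ lowers the optimal level from $3$ to $1$, by the theorem of Smith and Thompson. Smoothness also helps on threefolds: if $c=3$ and $K_X$ is Cartier, then a surviving divisor contributes at some level $m\le12$.

To see this, return to the pair $(S,B)$ of Criterion~\ref{crit}. By Lemma~\ref{reducible}, we may assume that $\Sigma=B$ is irreducible. Pull back a local generator of $\omega_X$ to $Z$, and multiply it by a power of $t$ so that it has a simple pole along $T$. This form has no zeros or poles outside $Z_0$. Its residue therefore induces a canonical form $s$ on $S$ with $\dv(s)+B=\alpha B$ for an integer $\alpha$. Since $K_S+B$ is ample, $\alpha>0$. By \eqref{disc}, $s$ is then a cusp form of degree one.

Together with Example~\ref{sylvester}, this places the optimal bound for smooth threefolds between $3$ and $12$. We have not been able to determine it, and we know no example requiring more than $3$. Does every surviving divisor for a surface in a smooth threefold contribute at some level $m\le 3$?

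\end{document}
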